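# Locating the saddle points around a minimum in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stable local minimum of a potential that is a sum of $m$ few-body terms. We give an algorithm that provably lists every index-one saddle point whose reaction path has length at most $\Lambda$ and whose curvatures are at least $\nu$ in modulus, and that determines the lowest barrier among them. It uses only values and gradients of the terms. It needs no product state, no lattice structure and no gap in the vibrational spectrum. At fixed parameters the complete search takes time $m\,\mathrm{polylog}\,m$. The proof shows that each such reaction path is confined to one connected cluster of bonds, which also implies that there are only $O(m)$ such saddles. The prefactor is exponential in a power of $\Lambda/\nu$, and we show that it cannot be made polynomial.

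## I. Introduction

At low temperature a solid or a large molecule spends most of its time near a local minimum of its potential energy landscape. Its slow dynamics is set by the index-one saddle points through which it can leave, above all by the lowest one. Finding a saddle is therefore only part of the task: one also wants to know that no lower one has been overlooked. Existing methods fall into four groups.

1. Two-ended methods, such as the nudged elastic band [1], need the product state in advance.

2. Walkers, such as the dimer method [2], start from the minimum alone. The "discrete difference slowest ascent" (DDSA) algorithm of Bonfanti and Kob [3] is of this type. On a modified Müller-Brown surface its best version reaches the lowest saddle from 13 of 16 starting points. Its authors expect a minimum of $N$ particles to have $O(N)$ valleys, each costing $O(N)$ to follow, so that a full search would cost $O(N^2)$. Later work has established local convergence rates for walkers [4,5] and nonlocal convergence of a modified dynamics [6], while dimer-type dynamics can cycle [7]. These results do not say whether a saddle has been missed.

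3. Adaptive kinetic Monte Carlo codes run many random searches in small active volumes [8,9]. Each search is cheap, but the localization of events is a postulate and completeness is not guaranteed [9].

4. Interval and branch-and-bound methods do guarantee completeness [10,11]. They subdivide the whole configuration space, and no bound polynomial in $N$ is available for them.

A linear number of saddles per minimum was derived by Doye and Wales under the assumption of independent subsystems [12]. Rigorous decay estimates are known for a given saddle of a single defect in a crystal [13,14].

In this paper we combine a guarantee of completeness with a nearly linear total cost, for saddles in an explicitly defined class. We also prove the linear count for this class without assuming independence. Section II describes the algorithm. Section III defines the class of saddles and states the results, Sec. IV proves them, and Sec. V discusses their limits. We report no numerical tests.

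## II. Algorithm to find the saddle points

DDSA climbs by raising a target energy $\beta$ and minimizing $[V(X)-\beta]^2+[V(X+\Delta X)-\beta]^2$. The saddle that it reaches depends on the valley that it enters. We instead search over the forces that hold a configuration in place, in the spirit of Kanzaki [15]. The displacement field of a saddle is extended, but these forces turn out to be concentrated on a few bonds.

Let $u$ be the vector of displacements from the given minimum, and let

$$V(u)=\sum_{b=1}^m\phi_b(D_bu),\qquad V(0)=0,\quad \nabla V(0)=0. \tag{1}$$

Each of the $q$ components of $D_bu$ is a difference $u_i-u_j$ of two coordinates. A fixed coordinate $u_0=0$ is allowed. We call $b$ a bond, although many-body terms are included. A short-ranged pair potential has $q=3$ and $m=O(N)$.

We stack the $D_b$ into a matrix $D$ and work on the orthogonal complement of its kernel. With $H=\nabla^2V(0)$, we assume

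$$\|\phi_b''(e)-\phi_b''(e')\|\le M|e-e'|,\qquad \mu D^TD\preceq H\preceq\kappa\mu D^TD \tag{2}$$

for given positive $M,\mu,\kappa$. The lower bound on $H$ is the usual condition of elastic stability [13]. It allows acoustic modes of arbitrarily low frequency.

Put $E_0=\mu^3/M^2$, $z=H^{1/2}u/\sqrt{E_0}$ and $A_b=\sqrt\mu\,D_bH^{-1/2}$. Then $U=V/E_0$ becomes

$$U(z)=\tfrac12|z|^2+\sum_b\psi_b(A_bz),\qquad \|A\|\le1. \tag{3}$$

Here $\psi_b(e)$ is $\phi_b(\mu e/M)/E_0$ minus its second-order Taylor polynomial at $0$. Both $\psi_b''$ and $\nabla^2U$ are 1-Lipschitz, and

$$|\psi_b(e)|\le|e|^3/6,\qquad|\psi_b'(e)|\le|e|^2/2,\qquad\|\psi_b''(e)\|\le|e|. \tag{4}$$

For a set of bonds $Y$, a subscript $Y$ denotes restriction to $Y$. In particular $U_Y$ is (3) with the sum restricted to $Y$.

A force field $f=(f_b)$ produces the configuration $z=A^Tf$ and the strains $Pf$, where $P=AA^T=\mu DH^{-1}D^T$. We write $\|f\|_1=\sum_b|f_b|$, so that $|A^Tf|\le\|f\|_2\le\|f\|_1$. A stationary point $s$ satisfies $s=A^Tp$ with $p_b=-\psi_b'(A_bs)$.

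Relaxation is described by

$$\dot z=-\Gamma\nabla U(z), \tag{5}$$

with a symmetric positive definite mobility $\Gamma$. Ordinary steepest descent, $\dot u=-\nabla V$, is the case $\Gamma=H$. The *coupling graph* $\mathcal G_\delta$ joins two bonds $b\ne c$ if

$$\sup_{t\ge0}\big\|A_b(I-e^{-t\Gamma})A_c^T\big\|>\delta. \tag{6}$$

Letting $t\to\infty$ shows that $\|P_{bc}\|\le\delta$ whenever $b$ and $c$ are not joined.

The algorithm takes a path length $\Lambda\ge2$, a curvature $\nu\in(0,1]$ and an energy tolerance $\epsilon\in(0,1)$. It uses the following constants, which we have not optimized:

$$r=\frac\nu4,\quad \omega=\frac{r^3}{10^3\Lambda^2},\quad \eta=\frac{\nu\omega}{64\Lambda},\quad h=\frac{\eta^2}{\Lambda^2},\quad \theta=\frac{\nu h^2}{1600\Lambda^3},\quad \delta=\frac{\theta^4}{\Lambda^2},$$

$$F=\frac{\Lambda^2}h,\quad \Delta=\frac{16q^2}{\delta^4},\quad K=\Big\lceil\frac{(1+\Delta)\Lambda^2}{\theta^2}\Big\rceil,\quad K'=K+\Big\lceil\Big(\frac\Lambda\omega+3\Big)\frac{\Lambda^2}{h^2}\Big\rceil.$$

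None depends on $m$. Each of them and its inverse is bounded by a fixed power of $q\Lambda/\nu$.

**Step 1.** For $\Gamma=H$, compute a graph $\tilde{\mathcal G}$ with $\mathcal G_\delta\subseteq\tilde{\mathcal G}\subseteq\mathcal G_{\delta/4}$. Also compute a sparse table $\tilde P$ that approximates $P$ entrywise. Both are obtained from the response to a few random force fields.

**Step 2.** For every set $Z$ of at most $K'$ bonds that is connected in $\tilde{\mathcal G}$, form a grid of points $A^Tf$. Here $f$ is supported on $Z$, satisfies $\|f\|_1\le F$, and has components that are integer multiples of $\eta/\sqrt{qK'}$. Only $f$ is stored.

**Step 3.** Accept a grid point $z_0$ if it passes two tests.

(a) $|z_0|\le2\Lambda$ and $|\nabla U(z_0)|\le\nu\omega/4$. One eigenvalue of $\nabla^2U(z_0)$ is at most $-\nu/2$, and all others are at least $\nu/2$.

(b) The same grid contains a chain $x_1,\dots,x_J=0$ with

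$$|x_i|\le2\Lambda,\quad|x_1-z_0|\le1.05\,r,\quad|x_{i+1}-x_i|\le4\omega,\quad U(x_i)\le U(z_0)-0.6\,r^3.$$

Test (b) is a breadth-first search. All tested quantities are computed from $\tilde P$ with error at most $\eta$, and each inequality is tightened by $\eta$. Thus an accepted point satisfies (a) and (b) exactly, and a point that satisfies them with margin $2\eta$ is accepted.

**Step 4.** Refine each accepted point by the classical descent on $|\nabla U|^2$,

$$z\leftarrow z-\tau\nabla^2U(z)\nabla U(z),\qquad\tau=1/(16\Lambda^2), \tag{7}$$

until its energy is known to within $\epsilon$. Return the list and its lowest entry.

We count real arithmetic operations and evaluations of single terms $\phi_b,\phi_b'$. Each $\phi_b''$ is replaced by difference quotients of $\phi_b'$, with an error at most $\sqrt qM$ times the step. In this model the step can be made as small as needed at no cost, so we suppress this error.

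## III. Systems

We treat every potential satisfying (1) and (2), with any network of bonds. A surface with two degrees of freedom is the case $m=1$, $q=2$.

A *reaction path* of a stationary point $s$ is a solution of (5) running from $s$ at $t=-\infty$ to $0$ at $t=+\infty$, or a finite chain of solutions joined at stationary points that leads from $s$ to $0$. We call $s$ a *$(\Lambda,\nu)$-saddle* if:

(i) it has a reaction path of length at most $\Lambda$ in the variable $z$;

(ii) one eigenvalue of $\nabla^2U(s)$ is at most $-\nu$, and all others are at least $\nu$;

(iii) $U$ has dropped by at least $r^3$ when this path first reaches distance $r=\nu/4$ from $s$.

For a nondegenerate index-one saddle, (ii) and (iii) hold once $\nu$ is small enough. Indeed, the path leaves along a direction of negative curvature, so the initial drop is quadratic in $r$. Nothing is assumed about the product state or about other stationary points.

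An index-one saddle $s$ is *accessible* if some continuous path joins it to $0$ within $\{U\le U(s)\}$. Below, $c$ denotes positive absolute constants and

$$C=\exp\big[(q\Lambda/\nu)^c\big].$$

**Theorem 1.** For every mobility $\Gamma$, at most $Cm$ points satisfy (i) and (ii).

**Theorem 2.** Let $\Gamma=H$. The algorithm runs in expected time

$$C\,m\,\big(\kappa\log(2m)/\epsilon\big)^c.$$

With probability at least $1-1/(3m)$ it returns at most $Cm$ entries, possibly with repetitions, such that:

1. each entry specifies an accessible nondegenerate index-one saddle and gives its energy to within $\epsilon$;
2. every $(\Lambda,\nu)$-saddle occurs in the list;
3. the full coordinates of any listed saddle can then be computed to accuracy $\zeta<1$ in expected time $Cm\,(\kappa\log(2m/\zeta))^c$.

**Corollary.** Suppose that some $(\Lambda,\nu)$-saddle has the least energy $E^*$ among all accessible saddles. Then, with the same probability, the lowest entry is an accessible saddle of energy at most $E^*+2\epsilon$. The supposition holds for suitable $\Lambda,\nu$ whenever $U$ has bounded sublevel sets, only nondegenerate stationary points, and at least one accessible saddle.

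A second family of systems shows that a large prefactor is unavoidable. Take a graph on $n$ vertices and let $B$ be its adjacency matrix plus $I/2$. Fix a bounded piecewise polynomial $C^3$ function $\chi$ with $\chi(t)=t^2$ for $|t|\le2$, and set

$$V(u)=\tfrac12|u|^2-\tfrac14\sum_{i,j}B_{ij}\,\chi(u_i)\chi(u_j). \tag{8}$$

**Proposition 3.** (a) For all $n,j\ge1$ there is a potential with $m=jn(n+1)/2$ and $q=2$ that has at least $j2^n$ $(\Lambda,\nu)$-saddles, with $\Lambda=O(n^{3/2})$ and $\nu=1/(2n)$.

(b) Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized algorithm in the bit model computes $E^*$ to within $\epsilon$ in time polynomial in $m,\kappa,\Lambda,1/\nu,1/\epsilon$. This holds even for the potentials (8), which satisfy the supposition of the Corollary.

The hardness of computing barriers is known in other models [16]. Part (b) adapts the familiar Motzkin-Straus reduction [17,18] to our class.

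## IV. Performance of the algorithm

We first prove localization, then the correctness of the tests, and then the bound on the cost. By (4),

$$\|\nabla^2U(z)\|\le4\Lambda,\qquad|\nabla U(z)|\le8\Lambda^2\qquad\text{for }|z|\le3\Lambda. \tag{9}$$

We also use Weyl's inequality for eigenvalues, and the bound $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ for positive semidefinite matrices [19].

### A. Localization

**Lemma 1.** For every $\Gamma$ and $\delta>0$, the graph $\mathcal G_\delta$ has degree at most $16q^2/\delta^4$.

*Proof.* Fix a bond $a$ and put $X_t=(I-e^{-t\Gamma})A_a^T$. In the Frobenius norm, $\|X_t\|_F^2$ increases continuously from $0$ to at most $q$. In an eigenbasis of $\Gamma$, the inequality $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$ gives

$$\|X_t-X_{t'}\|_F^2\le\|X_t\|_F^2-\|X_{t'}\|_F^2\qquad(t\ge t').$$

Choose times $t_i$ with $\|X_{t_i}\|_F^2=i\delta^2/4$. Every $X_t$ lies within $\delta/2$ of some $X_{t_i}$. A neighbor $b$ of $a$ therefore has $\|A_bX_{t_i}\|_F>\delta/2$ for one of at most $4q/\delta^2$ indices $i\ge1$. Since $\sum_b\|A_bX_{t_i}\|_F^2\le q$, each index accounts for at most $4q/\delta^2$ bonds. ∎

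The next lemma is the central step. As in concentration-compactness arguments [20], we split the path into weakly interacting parts. Only one part can carry the unstable mode. The others are trapped, and since they end at zero they must have been negligible throughout.

**Lemma 2.** Let $s$ satisfy (i) and (ii), with reaction path $\gamma$. There is a nonempty set $X$ of at most $K$ bonds, connected in $\mathcal G_\delta$, such that $|A_b\gamma|\le h$ along the whole path for all $b\notin X$.

*Proof.* Put $e_b=A_b\gamma$ and $p_b=-\psi_b'(e_b)$. Let $w_b$ be the total variation of $e_b$ along the path. Minkowski's inequality gives $\|w\|_2\le\Lambda$. The path ends at $0$, so

$$|e_b|\le w_b,\qquad|p_b|\le w_b^2/2,\qquad|\dot p_b|\le w_b|\dot e_b|.$$

The set $S=\{b:w_b>\theta\}$ has at most $k=\Lambda^2/\theta^2$ elements. Let $O$ be its complement.

*Locating the unstable mode.* Let $\mathsf J$ be the block-diagonal matrix of the $\psi_b''(A_bs)$, so that $\|\mathsf J\|\le\Lambda$. Split $S$ into its connected components in $\mathcal G_\delta$. For a union $Y$ of components, let $P_Y=A_YA_Y^T$, and let $\hat P_Y$ be $P_Y$ with the blocks between different components set to zero. Both matrices are positive semidefinite with norm at most 1, and $\|P_Y-\hat P_Y\|\le k\delta=\theta^2$.

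Apart from the eigenvalue 1, $\nabla^2U_Y(s)$ has the same spectrum as $I+P_Y^{1/2}\mathsf J_YP_Y^{1/2}$. The latter differs in norm by at most $2\Lambda\theta\le\nu/8$ from

$$I+\hat P_Y^{1/2}\mathsf J_Y\hat P_Y^{1/2}, \tag{10}$$

which is a direct sum over the components. The bonds in $O$ contribute at most $\theta\le\nu/8$ to the Hessian. Hence for $Y=S$ the matrix (10) has one eigenvalue at most $-3\nu/4$ and all others at least $3\nu/4$.

Let $S_1$ be the component carrying the negative eigenvalue, and from now on let $Y=S\setminus S_1$. The same comparison gives

$$\nabla^2U_Y(s)\succeq\tfrac58\nu I. \tag{11}$$

*Splitting the path.* For any set of bonds $W$, define on each solution in the chain

$$\gamma_W(t)=A_W^Tp_W(-\infty)+\int_{-\infty}^t\big(I-e^{-(t-t')\Gamma}\big)A_W^T\dot p_W(t')\,dt'.$$

This is the bounded solution of $\dot\gamma_W=-\Gamma(\gamma_W-A_W^Tp_W)$. It tends to $A_W^Tp_W$ at both ends, so the pieces join continuously and $\gamma_W$ ends at $0$. By linearity, $\gamma=\gamma_{S_1}+\gamma_Y+\gamma_O$.

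The bounds on $p$ and the definition (6) give

$$|\gamma_O|\le2\theta\Lambda,\qquad|A_b\gamma_{S_1}|\le2\delta\Lambda^2, \tag{12}$$

where the second bound holds if $b$ is neither in $S_1$ nor adjacent to it.

Write $y=\gamma_Y$ and $d_b=e_b-A_by$ for $b\in Y$. By (12),

$$\|d\|_2\le2\theta\Lambda+2\delta\Lambda^2\sqrt k\le\xi,\qquad\xi:=4\theta\Lambda=\frac{\nu h^2}{400\Lambda^2}.$$

*Trapping.* Consider

$$\mathcal L=\tfrac12|y|^2+\sum_{b\in Y}\big[\psi_b(e_b)-\psi_b'(e_b)\cdot d_b\big].$$

Taylor's formula gives $|\mathcal L-U_Y(y)|\le\Lambda\xi^2$. Differentiating,

$$\dot{\mathcal L}=(y-A_Y^Tp_Y)\cdot\dot y-\sum_{b\in Y}d_b\cdot\psi_b''(e_b)\dot e_b\le\Lambda\xi\,|\dot\gamma|,$$

because the first term is nonpositive. Let $y_0=A_Y^Tp_Y$ be the initial value of $y$. Integration along the path yields

$$U_Y(y)\le U_Y(y_0)+3\Lambda^2\xi. \tag{13}$$

The strains of $y_0$ on $Y$ differ from those of $s$ by $d$. Therefore $|\nabla U_Y(y_0)|\le2\Lambda\xi$, and (11) gives $\nabla^2U_Y(y_0)\succeq\nu I/2$. On the sphere of radius $\rho=h/4$ around $y_0$ it follows that

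$$U_Y-U_Y(y_0)\ge\frac{\nu\rho^2}4-\frac{\rho^3}6-2\Lambda\xi\rho\ge\frac{\nu h^2}{96}-\Lambda\xi>3\Lambda^2\xi.$$

By (13), $y$ never reaches this sphere. Since $y$ ends at $0$, we have $|y|\le h/2$ throughout.

Let $X$ consist of $S_1$ and its neighbors. Lemma 1 gives $|X|\le K$. For $b\notin X$, (12) gives $|A_b\gamma|\le h/2+2\theta\Lambda+2\delta\Lambda^2\le h$. ∎

**Proof of Theorem 1.** A connected set of at most $K$ bonds is covered by a walk of at most $2K$ steps around a spanning tree. There are thus at most $m(1+\Delta)^{2K}$ choices for $X$.

A saddle with a given $X$ has norm at most $\Lambda$. It lies within $\|p_{X^c}\|_2\le h\Lambda/2\le\nu/2$ of the range of $A_X^T$, which has dimension at most $qK$. Two distinct saddles at distance $\rho$ satisfy $0\ge\nu\rho-\rho^2/2$, so $\rho\ge2\nu$. Their projections on this range are therefore at least $\nu$ apart. Comparing volumes, there are at most $(3\Lambda/\nu)^{qK}$ saddles for each $X$. ∎

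### B. Correctness of the tests

Points on the reaction path need not be produced by sparse forces. We repair this with a shrinkage map known from sparse regression [21]. Let $\Pi$ be the nearest-point projection on the convex set $\{y:|A_by|\le2h\text{ for all }b\}$. The map $T(z)=z-\Pi z$ is 1-Lipschitz and $T(0)=0$.

**Lemma 3.** Let $z$ lie on the path of Lemma 2. Then $U(Tz)\le U(z)+2h\Lambda^2$. Moreover $Tz=A^Tf$, where $\|f\|_1\le F$, the support of $f$ has at most $\Lambda^2/h^2$ bonds, and $X\cup\operatorname{supp}f$ is connected in $\mathcal G_\delta$. Finally, $|Ts-s|\le\eta$.

*Proof.* Put $y=\Pi z$ and $x=Tz$. The Lagrange conditions give $x=A^Tf$, where $f_b$ is a nonnegative multiple of $A_by$ and vanishes unless $|A_by|=2h$. Hence

$$\Lambda^2\ge|z|^2=|x|^2+|y|^2+4h\|f\|_1.$$

This bounds $\|f\|_1$ by $\Lambda^2/(4h)$. It also bounds the support, since $\sum_b|A_by|^2\le\Lambda^2$. By (4),

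$$|\psi_b(A_bx)-\psi_b(A_bz)|\le h\big(|A_bx|^2+|A_bz|^2\big).$$

Summing and using $|x|\le|z|$ gives the energy bound.

Let $W$ be the part of $\operatorname{supp}f$ not connected to $X$ within $X\cup\operatorname{supp}f$. For $b\in W$ we have $f_b\cdot A_bx=f_b\cdot A_bz-2h|f_b|\le-h|f_b|$. Summing,

$$-h\|f_W\|_1\ge f_W\cdot A_Wx\ge|A_W^Tf_W|^2-\delta\|f_W\|_1\|f\|_1.$$

As $\delta\|f\|_1<h$, the set $W$ is empty.

For $z=s=A^Tp$ we have $|y|^2\le s\cdot y=p\cdot Ay\le2h\|p\|_1\le h\Lambda^2=\eta^2$. ∎

**Every accepted point belongs to an accessible saddle.** By (a), the map

$$z\mapsto z-[\nabla^2U(z_0)]^{-1}\nabla U(z)$$

moves $z_0$ by at most $\omega/2$. On the ball $|z-z_0|\le\omega$ its Lipschitz constant is at most $2\omega/\nu\le1/2$. This ball therefore contains exactly one stationary point $s$. It has index one, and its Hessian eigenvalues have modulus at least $r$.

By (9) and (b), $U(x_i)\le U(s)-0.59r^3$. Between consecutive points of the chain the energy rises by at most $32\Lambda^2\omega=0.032r^3$. The polygon from $x_1$ to $0$ thus lies below $U(s)$.

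For $v=x_1-s$ we have $|v|\le1.1r$, and hence $U(s+v)-U(s)\le-|v|^3/3$. Taylor's formula gives $\frac12v\cdot\nabla^2U(s)v\le-|v|^3/6$. Applying it again,

$$U(s+tv)-U(s)\le(t^3-t^2)|v|^3/6\le0\qquad(0\le t\le1).$$

So $s$ is accessible.

**Every $(\Lambda,\nu)$-saddle is found.** Starting where its path first reaches distance $r$ from $s$, choose at most $\Lambda/\omega+2$ points on the path, with spacing at most $\omega$ and ending at $0$. By (iii) their energies are at most $U(s)-r^3$.

Apply Lemma 3 to $s$ and to these points. The union $Z$ of $X$ and all the supports is connected and has at most $K'$ bonds, so it occurs in Step 2. Round the forces toward zero onto the grid, which moves each point by at most $\eta$. This gives $z_0$ and $x_1,\dots,x_J=0$, of norm at most $\Lambda+\eta$, with

$$|z_0-s|\le2\eta,\qquad|x_1-z_0|\le r+2\eta,\qquad|x_{i+1}-x_i|\le\omega+2\eta.$$

By (9) and Lemma 3, $|\nabla U(z_0)|\le\nu\omega/8$ and $U(x_i)\le U(z_0)-0.9r^3$. The Hessian at $z_0$ is within $2\eta$ of that at $s$. All tests hold with margin $2\eta$, so $z_0$ is accepted. The stationary point attached to it is $s$, by uniqueness.

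**Refinement.** Let $\mathcal H=\nabla^2U(s)$ and $\rho=|z-s|\le\omega$. By (9),

$$|\nabla^2U(z)\nabla U(z)-\mathcal H^2(z-s)|\le6\Lambda\rho^2\le r^2\rho/2.$$

Since $\|I-\tau\mathcal H^2\|\le1-\tau r^2$, the step (7) contracts $\rho$ by the factor $1-\tau r^2/2$. For $\zeta\le\omega$, allow an error $\tau r^2\zeta/4$ in each step. The iterates still stay within $\omega$ of $s$, and reach distance $\zeta$ after $O(\Lambda^2r^{-2}\log(1/\zeta))$ steps.

In terms of forces, with $e=Pf$, the step reads

$$f\leftarrow(1-\tau)f-\tau g,\qquad g_b=\psi_b'(e_b)+\psi_b''(e_b)A_b\nabla U(z). \tag{14}$$

By (4) and (9), $\|g\|_1\le27\Lambda^3\le F-1$. Hence $\|f\|_1\le F$ persists, also when $g$ is computed with an $\ell^1$ error below 1.

### C. Cost

We need the large entries of a matrix that we can only multiply with vectors. The following lemma is a version of CountSketch with binary decoding [22,23].

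**Lemma 4.** Let $Q$ be an $n\times n$ matrix with $\|Q\|\le1$, whose products with vectors can be computed with entrywise error $\sigma/8$. With probability $1-\beta$, one finds from $O(\sigma^{-2}\log^2(2n)\log(2n/\beta))$ products a matrix $\tilde Q$ with $|\tilde Q_{ij}-Q_{ij}|\le\sigma$ and at most $16/\sigma^2$ nonzero entries per row. The additional work is $O(n)$ per product, up to logarithms.

*Proof.* Give each column an independent random sign and assign it independently to one of $n_B=O(\sigma^{-2}\log(2n))$ buckets. Multiply $Q$ by the sign vector of each bucket. For each binary digit, also multiply by the part of this vector whose column indices have a 1 in that digit.

Fix $(i,j)$. In each product for the bucket of $j$, the other columns contribute to entry $i$ a term of mean zero and variance at most $1/n_B$. By Chebyshev's inequality, all these terms are below $\sigma/8$ with probability at least $9/10$. In that event the full bucket gives $Q_{ij}$ to within $\sigma/4$. If $|Q_{ij}|>\sigma$, comparing the moduli of the other products with $\sigma/2$ reveals the digits of $j$.

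Repeat $O(\log(2n/\beta))$ times. With probability $1-\beta$, every entry of modulus above $\sigma$ is revealed, and the median estimate of every entry is accurate to $\sigma/4$. Keep the revealed entries whose median exceeds $\sigma/2$ in modulus. Their true moduli exceed $\sigma/4$, and each row has norm at most 1. ∎

**Cost of Step 1.** Spielman and Teng [24] solve a symmetric diagonally dominant system with $n$ nonzero entries, to relative energy-norm error $\sigma$, in expected time $O(n\log^cn\,\log(1/\sigma))$. The matrices $t^{-1}I+\mu D^TD$, for $0<t\le\infty$, are of this type. By (2) they precondition $t^{-1}I+H$ with condition number at most $\kappa$. Richardson iteration therefore solves systems with $t^{-1}I+H$ in time $m(q\kappa\log(2m))^c\log(1/\sigma)$.

This provides products with $P$. Lemma 4 and the symmetry of $P$ then give a table with $\|\tilde P_{ab}-P_{ab}\|\le\sigma$ and $O(q^3/\sigma^2)$ nonzero blocks per column.

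For the graph, consider $Q_t=A(I-e^{-tH})A^T$. Since $D^TD$ is a graph Laplacian, possibly grounded, the spectrum of $H$ lies in $[\mu(2qm)^{-2},\,2qm\kappa\mu]$. Also $\|\partial Q_t/\partial\ln t\|\le1$. Hence $O(\delta^{-1}\log(qm\kappa/\delta))$ values of $t$ represent all $Q_t$ to within $\delta/8$.

As in Ref. [25], we express the exponential through $R_t=(I+tH)^{-1}$. We have $I-e^{-tH}=\varphi(R_t)$, where $\varphi(x)=1-e^{1-1/x}$ is Lipschitz on $[0,1]$. A Bernstein polynomial $\pi$ of degree $O(\delta^{-2})$ approximates $\varphi$ to within $\delta/8$. It takes values in $[0,1]$ and has coefficients of size $e^{O(\delta^{-2})}$.

A product with $A\pi(R_t)A^T=\mu D\pi(R_t)H^{-1}D^T$ thus needs $O(\delta^{-2})$ solves of relative accuracy $e^{-O(\delta^{-2})}(2qm\kappa)^{-c}$. Apply Lemma 4 with block accuracy $\delta/8$ at each chosen $t$, and join two bonds if some estimated block has norm above $\delta/2$. The resulting graph lies between $\mathcal G_\delta$ and $\mathcal G_{\delta/4}$.

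We choose $\beta$ so that the total failure probability is at most $1/(3m)$. We abort if a sparsity or degree bound is violated.

The remaining steps do not involve the whole system.

**Lemma 5.** Let $z=A^Tf$ with $\|f\|_1\le2F$, and let $0<\epsilon'<1$. Suppose that the table has accuracy $\sigma=(\epsilon'/qF)^c$, for a suitable $c$. Then $|z|$, $U(z)$, $|\nabla U(z)|$, the Hessian eigenvalues (up to the multiplicity of 1) and the step (14) can be computed with error $\epsilon'$. The time is polynomial in $qF/\epsilon'$, $|\operatorname{supp}f|$ and $\log(2m)$.

*Proof.* Choose $\alpha$ as a sufficiently high power of $\epsilon'/F$, and $\sigma\le\alpha/(2F)$. The sparse vector $\tilde e=\tilde Pf$ satisfies $|\tilde e_b-e_b|\le\alpha$. The set $Y=\{b:|\tilde e_b|>2\alpha\}$ has at most $4F^2/\alpha^2$ elements, and $|e_b|\le3\alpha$ outside $Y$. By (4), replacing $U$ by $U_Y$ changes its value, gradient and Hessian by $O(\alpha F^2)$.

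For $U_Y$ everything is determined by $f$ and the blocks of $P$ on $Y\cup\operatorname{supp}f$. Indeed, $|z|^2=f\cdot Pf$ and $\nabla U_Y=A^T(f+\psi'_Y(e))$. The Hessian eigenvalues other than 1 are those of $I+P_Y^{1/2}\psi_Y''(e)P_Y^{1/2}$. The vector $g$ in (14) is supported on $Y$.

Now replace $P$ by $\tilde P$, using the positive part of the symmetrized $\tilde P_Y$ in the square root. Each quantity, including $g$ in the $\ell^1$ norm, changes by at most $(F/\alpha)^c\sqrt\sigma$. ∎

**Proof of Theorem 2.** By Lemma 1, $\tilde{\mathcal G}$ has degree at most $256\Delta$. There are therefore at most $Cm$ sets $Z$, each with at most $C$ grid points. Lemma 5 bounds the cost of Step 3.

In Step 4 take $\zeta=\min\{\omega,\epsilon/(16\Lambda^2)\}$, which fixes the energy to within $\epsilon/2$. Each iteration adds only polynomially many bonds to the support, so Lemma 5 applies throughout. The required $1/\sigma$ is polynomial in $q\Lambda/(\nu\epsilon)$. Together with Step 1 this gives the stated time.

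Statements 1 and 2 were proved in Sec. IV B. For statement 3, run (14) on full vectors, using $A\nabla U=e+P\psi'(e)$. Each step needs two linear solves, and finally $u=\sqrt{\mu E_0}\,H^{-1}D^Tf$. ∎

**Proof of the Corollary.** The first claim follows from statements 1 and 2.

For the second, let $\Omega$ be the component of $\{U<E^*\}$ containing $0$. It contains no index-one saddle, and hence, by Morse theory, no second minimum. A path in $\{U\le E^*\}$ can leave $\overline\Omega$ only at an index-one saddle, because near all other boundary points $\{U<E^*\}$ is connected and dense in $\{U\le E^*\}$. So $\partial\Omega$ contains an index-one saddle of energy $E^*$.

One of its descent branches enters $\Omega$ and ends at a stationary point. If that point is not $0$, continue along an unstable direction. After finitely many pieces we reach $0$. Each piece has finite length because it converges exponentially at both ends. ∎

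### D. Necessity of the prefactor

**Proof of Proposition 3.** Write (8) with one term per vertex and per edge. Then $q=2$, $H=I$, $M=O(1)$, $\mu=1/n$ and $\kappa=n$.

Let $\ell$ be the size of a largest clique. Bomze's form of the Motzkin-Straus theorem [18] states that the maximum of $x\cdot Bx$ on the probability simplex is $1-1/(2\ell)$. Put $\rho^2=2\ell/(2\ell-1)\le2$. For $|u|\le\rho$ it follows that

$$V(u)\ge\frac{|u|^2}2-\frac{|u|^4}{4\rho^2},\qquad u\cdot\nabla V(u)\ge|u|^2-\frac{|u|^4}{\rho^2}.$$

There is no stationary point with $0<|u|<\rho$. Every accessible saddle therefore has $V\ge\rho^2/4$.

Let $a=1/(\ell-\frac12)$. Take $u_i=\pm\sqrt a$ on a largest clique and $u_i=0$ elsewhere. Then $|u|=\rho$ and $\nabla V(tu)=t(1-t^2)u$ for $0\le t\le1$. So $u$ is stationary, $V(u)=\rho^2/4$, and the segment to $0$ is a reaction path. Its scaled length is $\rho/\sqrt{E_0}=O(n^{3/2})$. At scaled distance $r$ from $u$ the energy $U$ has dropped by at least $r^2/4\ge r^3$.

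On the clique the Hessian has the simple eigenvalue $-2$, and all its other eigenvalues equal $a$. Off the clique it is diagonal with entries in $[a/2,1]$, since every outside vertex has at most $\ell-1$ neighbors in the clique. Thus $u$ is a $(\Lambda,\nu)$-saddle with $\nu=1/(2n)$.

The complete graph gives $2^n$ sign choices, and $j$ disjoint copies of this potential prove (a). For (b), the lowest barrier is $E_0E^*=\ell/(4\ell-2)$. Its possible values differ by more than $1/(8n^2)$, so an inverse polynomial $\epsilon$ determines the clique number. ∎

## V. Conclusion

We have shown that the saddles with a reaction path of bounded length and with curvatures bounded away from zero are at most linear in number. All of them can be located in nearly linear time. Table I compares this with earlier approaches.

| Method | Guarantee that no saddle is missed | Cost of a full search |
|---|---|---|
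| DDSA [3] | none | $O(N^2)$, estimated |
| Active volumes [8,9] | none | number of searches chosen empirically |
| Interval methods [10,11] | all saddles in a box | no polynomial bound |
| Present algorithm | all $(\Lambda,\nu)$-saddles, with high probability | $N\,\mathrm{polylog}\,N$ at fixed parameters |

*Table I. Guarantees and costs for short-ranged potentials.*

The result has three limits. First, the algorithm cannot exclude a lower saddle that violates the chosen bounds $\Lambda$ and $\nu$. Second, the nearly linear scaling requires the scaled parameters to stay bounded as $N$ grows, which may fail in marginally stable glasses, where $\mu$ can decrease with $N$. Third, our prefactor is far too large for direct use. Proposition 3 shows that it must be at least $\exp[c(\Lambda/\nu)^{2/5}]$ for any complete list, and the optimal exponent remains open.
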